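\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Canonical divisorial contractions in dimension $3$\\ to smooth points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{constr}[defn]{Construction}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{introthm}{Theorem}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\gm}{{\mathfrak m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
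\DeclareMathOperator{\wdiv}{div}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Kawakita proved that a divisorial contraction from a terminal threefold to a
smooth point is a weighted blow-up with weights $(1,a,b)$. We classify these
contractions when the threefold has canonical singularities. Exactly ten types
have no Du Val anticanonical surface. All the others are given by explicit
series attached to Du Val singularities.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $f\colon (Y\supset E)\to(X\ni P)$ be a divisorial contraction in dimension
$3$ which contracts $E$ to a smooth point. If $Y$ is terminal, then $f$ is a
weighted blow-up with weights $(1,a,b)$, where $a$ and $b$ are coprime
(Kawakita \cite{K01}). This provides \emph{one} divisor computing a given
canonical threshold at $P$. To find \emph{all} such divisors, or to describe
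relative anticanonical models, one has to allow $Y$ to be canonical. Then $f$
need not be toric. We prove the following, whose precise form is
Theorem \ref{main}.

\begin{introthm}
Suppose that $Y$ has canonical singularities. Then $f$ belongs to an explicit
list of weighted blow-ups of $X$, embedded in a smooth germ of dimension at
most $5$, and every member of the list occurs. The ideal $f_*\sO_Y(-K_Y)$
contains the equation of a Du Val singularity unless $f$ is one of the ten
contractions in Table \ref{ten}.
\end{introthm}

The closest earlier work is that of Kudryavtsev. His preprints \cite{Ku04} and
\cite[Theorem 6.6]{Ku15} state a description of canonical divisorial
contractions to toric terminal points. The construction of non-toric examples
by a toric blow-up followed by the blow-up of a curve, and their arrangement by
Du Val types, are his. We claim no novelty for the examples of Du Val type or
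for the weights $(2,5,9)$. To our knowledge the other nine contractions in
Table \ref{ten} are missing from his lists; this comparison relies on our
recollection of those lists. Our proof does not use the two preprints.

The proof in \cite{K01} rests on the Riemann-Roch formula for terminal
threefolds. We argue differently, according to the order of $\gm_P$ along $E$.
If the order is $1$, we take a maximal crepant weighted blow-up below $E$ and
use induction on the discrepancy (Subsection \ref{one}). The theorems of
Kawakita and Kawamata \cite{Ka96} start this induction. Maximal crepant
weighted blow-ups, and their composites with a second weighted blow-up, were
used by Kawakita in \cite{K23}. If the order is at least $2$, we project $X$ to
a plane (Subsection \ref{two}). An explicit form of the canonical bundle
formula for $\mP^1$-fibrations (compare \cite{Ka97}) leaves few possibilities
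for the induced valuation on the plane, and we recover $E$ from a
$\mP^1$-bundle over its blow-up. Throughout we compare $E$ with nearby weights,
as is done for canonical thresholds in \cite{S11}.

\section{Statement of the theorem}

The ground field $\Bbbk$ is algebraically closed of characteristic zero, and the
terminology on singularities is that of \cite{KM98}. Let $X\ni P$ be a smooth
threefold germ, with completed local ring $(R,\gm)$. A \emph{valuation} is a
divisorial valuation with centre $P$ and value group $\mZ$. For a valuation $v$
we write $d(v)$ for its discrepancy over $X$, $I_n(v)=\{h\mid v(h)\ge n\}$,
$\gr_v$ for the associated graded ring, and $\ini_v$ for initial forms. The
valuations below depend only on finite jets of their defining functions, so we
use formal coordinates freely.

\begin{defn}
A \emph{canonical divisorial contraction} to $P$ is a projective birational
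morphism $f\colon Y\to X$ such that $Y$ is $\mQ$-factorial and canonical,
$-K_Y$ is $f$-ample, and the exceptional locus is a prime divisor $E$ with
$f(E)=P$.
\end{defn}

Such an $f$ is determined by $v=\ord_E$, since $Y$ equals
$Y_v=\Proj\bigoplus_n I_n(v)$. We denote the exceptional divisor of $Y_v$ by
$E_v$. Functions $x_1,\dots,x_r$ \emph{generate} $v$ if each $I_n(v)$ is
generated by monomials in them. The monomial valuation with weights $n,a,b$ on
coordinates $x,y,z$ is written $(n,a,b)$.

\begin{constr}\label{constr}
Let $w$ be generated by $x_1,\dots,x_r$. Let $t\in R$ be such that
$g=\ini_wt$ is a prime element of $\gr_w$, and let $T=w(t)+k$ with $k\ge1$.
Give each $x_i$ the weight $w(x_i)$ and give $t$ the weight $T$. The extended
Rees algebra of the resulting filtration is
$\mathcal R[t']/(s^kt'-\tilde t)$, where $\mathcal R$ is that of $w$,
$\mathcal R/(s)=\gr_w$, and $\tilde t$ is the lift of $g$ given by $t$. Its
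graded ring is therefore the domain $(\gr_w/(g))[t']$, and the filtration
defines a valuation
\[
v=(w;\,t,T).
\]
It is generated by $x_1,\dots,x_r,t$, so $Y_v$ is the weighted blow-up of $X$
embedded by these functions. In all our applications $Y_w$ and $E_w$ are smooth
at the generic point of the curve $(g=0)\subset E_w$. There $v$ is the blow-up
with weights $(s,\tilde t)=(1,k)$, and $d(v)=d(w)+k$.

If $w(t)=d(w)$, we call $v$ a \emph{suspension} of $w$ by $t$. In this case
$v(t)=d(v)$.
\end{constr}

\begin{thm}\label{main}
The morphism $Y_v\to X$ is a canonical divisorial contraction if and only if,
in suitable coordinates, $v$ is one of the following.
\begin{enumerate}
\item[(1)] A monomial valuation $(1,a,b)$ with $a,b\ge1$, $(2,a,a+1)$ with
$a\ge2$, or
\begin{gather*}
(2,3,5),\ (3,4,6),\ (3,5,7),\ (3,5,8),\\
(4,6,9),\ (4,7,10),\ (5,8,12),\ (6,10,15).
\end{gather*}
\item[(2)] $(1,a,a+1;\ x^{a-1}z+y^2,\ 2a+1)$ with $a\ge2$, or
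$(2,3,5;\ x^3+y^2,\ 7)$.
\item[(3)] A suspension $(w;\,S,d(w)+k)$, $k\ge1$, of a valuation $w$ in (1) or
(2), where $(S=0)$ is a Du Val singularity.
\item[(4)] One of the ten valuations in Table \ref{ten}.
\end{enumerate}
The ideal $I_{d(v)}(v)=f_*\sO_{Y_v}(-K_{Y_v})$ contains the equation of a Du
Val singularity in the cases (1)--(3), and contains none in the case (4).
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{r|l|c|c|c}
No.&$v$&$d(v)$&$u$&$\xi$\\ \hline
1&$(2,3,8)$&12&$(1,1,2)$&$z$\\
2&$(2,5,9)$&15&$(1,2,3)$&$z$\\
3&$(3,8,10)$&20&$(1,2,3)$&$y$\\
4&$(1,2,6;\ x^2z+y^4,\ 9)$&9&$(1,1,2)$&$z$\\
5&$(1,3,6;\ x^3z+y^3,\ 10)$&10&$(1,2,3)$&$z$\\
6&$(1,4,4;\ x^4y+z^2,\ 10)$&10&$(1,2,3)$&$y$\\
7&$(2,6,7;\ x^4y+z^2,\ 15)$&15&$(1,2,3)$&$y$\\
8&$(2,6,7;\ x^7+z^2,\ 15)$&15&$(1,2,3)$&$y$\\
9&$(1,3,5;\ xz+y^2,\ 8)$&10&$(1,2,3)$&$t$\\
10&$(2,3,6;\ x^3+y^2,\ 8)$&12&$(1,1,2)$&$t$
\end{tabular}
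\caption{The exceptions. The last two columns are used in Lemma \ref{bad}.}
\label{ten}
\end{table}

The proof gives the following as well.

\begin{cor}\label{cor}
Let $D$ be an effective $\mQ$-divisor such that $(X,D)$ is canonical. Every
valuation $v$ with $v(D)=d(v)$ is listed in Theorem \ref{main}. In particular
$v(\gm)\le6$, and if $d(v)>20$ then $v(S)=d(v)$ for some Du Val surface
$(S=0)$. Both bounds are sharp.
\end{cor}

\section{Proof of the theorem}
\subsection{Plan of the proof}

Let $(X,D)$ be a canonical pair with $D\ge0$. We call $v$ \emph{crepant} if
$v(D)=d(v)$, and \emph{admissible} if it is crepant for some such $D$. The
valuation of a canonical divisorial contraction is admissible: take the image
of a general member of $\frac1N|-NK_Y|$. We first prove two structure results.

\begin{prop}\label{A}
An admissible valuation $v$ with $v(\gm)=1$ is one of the following, or a
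suspension of one of them: a monomial valuation, the first valuation in (2), or
No.\ 9.
\end{prop}

\begin{prop}\label{B}
An admissible valuation $v$ with $v(\gm)\ge2$ is one of the following
valuations $w$, or a suspension of one of them: a monomial valuation in (1) or
(4), the second valuation in (2), No.\ 10, or $(3,5,8;\ x^5+y^3,\ 16)$.

In the case of a suspension by $S$, either $\ini_wS$ is the sum of $z^2$ and
the initial form of a function of $x,y$, or $w$ is $(2,3,5)$ or $(2,3,8)$.
\end{prop}

In Subsection \ref{susp} we determine the admissible suspensions, which
finishes the ``only if'' part and Corollary \ref{cor}. Subsection \ref{exist}
proves the ``if'' part.

\subsection{Preliminaries}

Put $\lambda(u,v)=\inf_{0\ne h\in\gm}u(h)/v(h)$. It equals
$\min_iu(x_i)/v(x_i)$ if the $x_i$ generate $v$. If $v$ is crepant for $D$,
then $d(u)\ge u(D)\ge\lambda(u,v)v(D)$. Thus
\begin{equation}\label{test}
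d(u)\ge\lambda(u,v)\,d(v),\quad\text{and equality implies that $u$ is crepant.}
\end{equation}
We refer to this as the \emph{test} with $u$. For instance, if a suspension of
$w$ is crepant, then so is $w$.

We may always assume that
\[
D=\tfrac1N\wdiv\varphi,\qquad N\ge2,
\]
where $\varphi$ is a general member of the $\gm$-primary ideal
$I=I_{Nd(v)}(v)$. Indeed, for divisible $N$ this ideal contains the equation of
the original $ND$. Bertini's theorem on a log resolution of $I$ shows that the
new pair is canonical, and terminal outside $P$. Strict transforms of $D$ are
again written $D$.

Suppose that the centre of a crepant $v$ on a crepant model is a curve $\Gamma$
meeting the smooth locus. A smooth surface pair of multiplicity less than $1$
is terminal. Hence
\begin{equation}\label{curve}
\mult_\Gamma D=1,\quad\text{and the blow-up of $\Gamma$ is crepant.}
\end{equation}

\begin{lem}\label{suslem}
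Let $v$ and $w$ be crepant, with $w$ and $g$ as in Construction \ref{constr}.
Suppose that $\ini_w\varphi=g^N$ up to a constant, and that the centre of $v$
on $Y_w$ is the curve $\Gamma=(g=0)$. Then $v$ is a suspension of $w$ by a lift
of $g$.
\end{lem}

\begin{proof}
Work over the generic point of $\Gamma$, where $D\cdot E_w=1$, and blow up the
centres of $v$ successively. By (\ref{curve}) the resulting valuations
$v_1,v_2,\dots,v$ are crepant. Moreover $D$ meets each new exceptional curve
with degree $1$ and misses the preceding one. Unless we have reached $v$, the
whole intersection is concentrated at the next centre.

We have $v_1=(w;S,d(w)+1)$ for any lift $S$ of $g$. Suppose that
$v_j=(w;S,d(w)+j)\ne v$. Expand $\varphi$ in monomials in the generators of
$v_j$, of weight at least $N(d(w)+j)$. Among these only $S^N$ has $w$-value
$Nd(w)$, so it occurs. Hence $\ini_{v_j}\varphi$ is, up to a constant, monic of
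degree $N$ in $S$. It has a single root, so it is $(S+h)^N$. The coefficient of
$S^{N-1}$ shows that $h\in\gr_w/(g)$. Adding a lift of $h$ to $S$, we obtain
$v_{j+1}=(w;S,d(w)+j+1)$.
\end{proof}

\begin{lem}\label{bad}
Let $v$ and $u$ be as in Table \ref{ten}. Then $u(S)>d(u)$ for every
$S\in I_{d(v)}(v)$. No such $S$ defines a Du Val singularity, and no suspension
of $v$ is admissible.
\end{lem}

\begin{proof}
In each row $\lambda(u,v)=d(u)/d(v)$. Among the generators $x,y,z,t$ this
minimum is attained only by $\xi$, and $v(\xi)$ does not divide $d(v)$. This
proves the inequality. The pair $(X,\wdiv S)$ is then not canonical, so $S$ is
not Du Val, by inversion of adjunction. A suspension $v'$ by $S$ has
$\lambda(u,v')d(v')=\min\{d(u)d(v')/d(v),u(S)\}>d(u)$, contrary to
(\ref{test}).
\end{proof}

\subsection{The case $v(\gm)=1$}\label{one}

In this subsection we call the first valuation in (2) and No.\ 9
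\emph{special}. If a special valuation is crepant, then so is $(1,1,1)$, by
(\ref{test}).

\begin{lem}\label{binom}
Let $j\ge2$, $1\le i<a$ and $k\ge1$. If $(1,a,ja-i;\ x^iz+y^j,\ ja+k)$ is
admissible, then it is special.
\end{lem}

\begin{proof}
Let $i\le p<a$ and $e=a-p$. The test with $(1,p,jp-i)$ says that
\[
ei\ge k(jp-i)\qquad\text{or}\qquad k(p-i)\ge jie.
\]
The second inequality fails for $p=i$ and holds for $p=a$. For the largest $p$
at which it fails,
\[
ei\ge k(jp-i)\ge k(p+1-i)\ge ji(e-1).
\]
If $e=1$, then $k=1$, $j=2$ and $p=i$. If $e\ge2$, then $e=j=2$ and equality
holds throughout, so $p=i=1$ and $k=2$.
\end{proof}

Let $u=(1,p,q)$ be crepant. The $x$-chart of $Y_u$ has coordinates $x$,
$\eta=y/x^p$ and $\zeta=z/x^q$. In the next lemma we also allow a polynomial in
$\eta$ without constant term to be added to $\zeta$. Let $u_l$ be the monomial
valuation with weights $(1,0,l)$ on $(x,\eta,\zeta)$, so that
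$d(u_l)=p+q+l$. Its exceptional divisor has coordinates $\eta$ and
$\zeta_l=\zeta/x^l$, and $D$ restricts on it to $\frac1N\wdiv\varphi_l$ for a
polynomial $\varphi_l(\eta,\zeta_l)$.

\begin{lem}\label{est}
Let $l\ge1$. Suppose that $\varphi_l$ has degree at most $Nu_l(D)$ for positive
weights $(Z,T)$ on $(\eta,\zeta_l)$, and that $u_l(D)<Z+T$. Let $v'$ be a
crepant valuation which is monomial with weights $(1,e,h)$ on $(x,\eta,G)$,
where $G=\zeta+H(x,\eta)$ and $\eta\mid H$.
\begin{enumerate}
\item[(i)] If $x^l\mid H$ and $h>l$, then $e+h-l\le e\,u_l(D)/Z$.
\item[(ii)] If $l=1$, and $H(0,\eta)$ has order $m\ge2$ with $me<h$, then
$e+h-1\le h\,u_1(D)/(mZ)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N\gamma$ be the degree of $\varphi_l$ in $\zeta_l$. The function
$r\mapsto p+q+r-u_r(D)$ of a real variable is convex, zero at $0$ and
non-negative at $l$. Its left derivative at $l$ is $1-\gamma$. Hence
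$\gamma\le1$.

Let $\nu$ be monomial with weights $(e',h')$ on
$(\eta,\ \zeta_l+\text{a series in }\eta)$. The leading coefficient of
$\varphi_l$ in $\zeta_l$ gives
\[
\nu(\varphi_l)/N\le\gamma h'+e'(u_l(D)-\gamma T)/Z.
\]
The right side is linear in $\gamma$ and less than $e'+h'$ at $\gamma=1$.
Therefore
\begin{equation}\label{lin}
\nu(\varphi_l)/N\ge e+h-l\ge e'+h'
\quad\Longrightarrow\quad e+h-l\le e'u_l(D)/Z.
\end{equation}
On the chart $(x,\eta,\zeta_l)$ the strict transform of $D$ has $v'$-order
$d(v')-u_l(D)\ge e+h-l$. In (i) we restrict to $x=0$ and apply (\ref{lin}) with
$(e',h')=(e,h-l)$.

In (ii) write $G=x\zeta'+H(0,\eta)$. In the coordinates $(x,\eta,\zeta')$ we
have $v'=(1,e,me-1;\,G,h)$, and $G$ restricts on $x=0$ to a unit times
$\eta^m$. So restriction to $x=0$ does not decrease orders if we give
$(\eta,\zeta')$ the weights $(e',h')=(h/m,me-1)$. As $h>me$, we have
$e'+h'\le e+h-1$, and (\ref{lin}) applies.
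\end{proof}

\begin{lem}\label{compose}
Let $u=(1,p,q)$ be crepant, and let $v'$ be a crepant valuation with $v'(x)=1$
which is monomial in some coordinates at a point of $E_u$ in the $x$-chart.
Suppose that $u$ is the only crepant monomial valuation $u'$ on $X$ with
$u\le u'\le v'$. Then $v'$ is special.
\end{lem}

\begin{proof}
\emph{Step 1.} We may write the weights of $v'$ as $(1,e,h)$, $e\le h$, on
coordinates $(x,y',G)$. After adding series in $x$ to $y$ and $z$, the ideals
$(y',G)$ and $(\eta,\zeta)$ agree. We name the variables so that the linear
part of $G$ involves $\zeta$, and so that $p\le q$ if it involves both $\eta$
and $\zeta$. Then we may take $y'=\eta$ and $G=\zeta+H(x,\eta)$ with
$\eta\mid H$. Monomials of $H$ of weight at least $h$ can be dropped. A
monomial $x^l\eta^m$ with $mp\le q+l$ is removed by a change of $z$. Since $v'$
is not monomial on $X$, some monomial remains. Take one with $l$ minimal.

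If $l\ge1$, then $u_l=(1,p,q+l)\le v'$, so $u_l$ is not crepant. Lemma
\ref{est}(i) with $(Z,T)=(p,q+l)$ gives $e+h-l<e(p+q+l)/p<e+me$. This
contradicts $l+me<h$.

So $H(0,\eta)$ has a finite order $j$, with $jp>q$ and $je<h$. By our naming of
the variables, $j\ge2$. Again $u_1\le v'$ is not crepant, and Lemma
\ref{est}(ii) gives $jp<p+q+1$. Put
\[
i=jp-q,\qquad k=h-je,\qquad\text{so that}\quad 1\le i\le p\le q,\quad k\ge1.
\]
Since $(j-1)p\le q$, the series $H$ is divisible by $\eta^j$. Multiplying $z$
by a unit in $\Bbbk[[x]]$, we obtain $G=\zeta+\eta^j+H'$, where
$\eta^{j+1}\mid H'$ and all monomials of $H'$ have weight less than $h$.

If $H'=0$, then $v'$ is the valuation in Lemma \ref{binom} with $a=p+e$, and we
are done. This covers the case $k\le e$. From now on let $k>e$.

\emph{Step 2.} Let $\nu$ be the valuation on $E_u$ with weights $(e,h)$ on
$(\eta,G|_{x=0})$. The restriction of $D$ to the chart of $E_u$ has $\nu$-order
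at least $e+h$, and degree at most $p+q$ for the weights $(p,q)$. Hence there
is an irreducible polynomial $\chi(\eta,\zeta)$ with
\begin{equation}\label{chi}
\nu(\chi)\ge\theta(e+h),\qquad\text{where }\theta=\deg\chi/(p+q).
\end{equation}
We claim that $\chi=\zeta+\eta^j$ up to a constant, and that $i<p$.

Suppose that $\theta>1$. The Milnor number $\mu$ of $\chi$ at the origin is the
local intersection number of the two partial derivatives. Their $\nu$-orders,
in the coordinates $(\eta,G|_{x=0})$, bound it from below. The weighted
B\'ezout theorem, in the coordinates $(\eta,\zeta)$, bounds it from above.
These bounds read
\[
1+(\theta^2-\theta)\frac{(e+h)^2}{eh}\le\mu\le
1+(\theta^2-\theta)\frac{(p+q)^2}{pq}.
\]
This is impossible, because $h/e>j>q/p\ge1$.

So $\theta\le1$, and $\chi$ is $\eta$, linear in $\zeta$, or a conic. In
particular it is smooth. Hence $\nu(\chi)\le h$, and $\theta<1$. Now
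$\chi=\eta$ violates (\ref{chi}), so $\chi=\zeta+F(\eta)$ with $\deg F\le j$.
If $F\ne\eta^j$, then $\nu(\chi)\le je$ and $\deg\chi\ge q$. Then (\ref{chi})
gives $ei\ge qk$, contrary to $k>e$. This proves the claim, the inequality
$i<p$ being $\theta<1$. Thus (\ref{chi}) becomes
\begin{equation}\label{chi2}
\nu(\chi)(p-i)\ge jp\,(e+h-\nu(\chi)).
\end{equation}

\emph{Step 3.} We apply Lemma \ref{est} with $\chi$ in place of $\zeta$ and
with $l=1$. Now $u_1=(1,p,q;\ x^iz+y^j,\ jp+1)$. On the $x$-chart of its
exceptional divisor, the generators $y,z,t$ become $\eta,-\eta^j,\chi/x$. So we
can take $(Z,T)=(q/j,jp+1)$, and $Z+T>p+q+1$. We have
\[
u_1(D)/Z\le j+1+\kappa,\qquad\kappa=\frac{i+j}{jp-i}\le1,
\]
and $\kappa=1$ only if $j=2$ and $p=i+1$.

Suppose that $x\mid H'$. Then $\nu(\chi)=h$, and (\ref{chi2}) reads
$k(p-i)\ge jie$. Lemma \ref{est}(i) gives $k-1\le\kappa e$. Hence $\kappa=1$
and $k=e+1\ge2ie$. So $i=e=1$ and $h=4$, which forces $H'=0$, and we are done.

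Otherwise $H'(0,\eta)$ has order $m>j$, with $k'=h-me\ge1$ and $\nu(\chi)=me$.
Now (\ref{chi2}) and Lemma \ref{est}(ii) give
\[
me(p-i)\ge jp(e+k'),\qquad e+h-1\le(j+1+\kappa)h/m.
\]
If $m\ge j+2$, the second inequality forces $e=\kappa=1$ and $m=j+2=4$, and the
first fails. If $m=j+1$, the first reads $e(p-(j+1)i)\ge jpk'$. Thus
$e>jk'\ge2$ and $p>(j+1)i$, whence $h/m<7e/6$ and $\kappa\le3/7$. The second
then gives $e-1\le\kappa h/m<e/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{A}]
We use induction on $d(v)$. First we find a crepant monomial valuation
$u\le v$. A canonical non-terminal mobile pair on a $\mQ$-factorial terminal
threefold admits a crepant extremal divisorial extraction from a terminal
threefold (\cite[Proposition 2.10]{Co95}). So by \cite{K01} some $u=(1,p,q)$
with $p,q$ coprime is crepant. Take one with $p+q$ minimal. If $u\not\le v$,
then $0<v(E_u)<1$, so the centre of $v$ on $Y_u$ is a terminal quotient point.
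By \cite{Ka96}, the only extremal extraction whose centre passes through a
point $\frac1r(b,-b,1)$ is the blow-up with weights $\frac1r(b,r-b,1)$. It is
therefore crepant. At the point of index $q$, say, it is the monomial valuation
$(1,p',q')$ with $q'<q$ and $p'q-pq'=1$. This contradicts the minimality.

Now choose a crepant monomial $u\le v$ with $d(u)$ maximal. We may write
$u=(1,p,q)$ with $v(x)=1$, so the centre of $v$ meets the $x$-chart of $Y_u$.
Assume that $v\ne u$.

Suppose that the centre is a point $Q$. The ordinary blow-up of $Q$ is
$(1,p+1,q+1)$ in suitable coordinates, so it is not crepant. By the inductive
hypothesis at $Q$, the valuation $v$ is a monomial valuation $v'$ at $Q$ or a
suspension of one. By Lemma \ref{compose}, $v'$ is special over $X$.

Suppose that the centre is a curve $\Gamma$, and let $p\le q$. By (\ref{curve})
its degree is at most $p+q$. If equality holds, Lemma \ref{suslem} shows that
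$v$ is a suspension of $u$. Otherwise $\Gamma$ is given by $\eta-c$ or by
$\zeta+F(\eta)$. Its blow-up $v'$ is crepant, so it is not monomial. After a
change of $z$, the curve is therefore $x^iz+y^j=0$ with $1\le i<p$ and $j\ge2$.
By Lemma \ref{binom}, $v'$ is special.

It remains to consider a crepant special valuation
\[
v'=(1,a,2a-i;\ t,T),\qquad t=x^iz+y^2,\qquad u\le v'\le v,
\]
such that the centre of $v$ is a curve $\Gamma$ in the $x$-chart of $E_{v'}$.
Give the coordinates $\eta=y/x^a$ and $\tau=t/x^T$ of this chart the weights
$Z=a-i/2$ and $T$. By (\ref{curve}), $\Gamma$ has degree at most
$d(v')=4Z<Z+T$. So it is given by $\eta-c$, or by $\tau+F(\eta)$ with
$\deg F\le4$.

In the first case a change of $y$ and $z$ preserving $t$ makes $c=0$. The
blow-up of $\Gamma$ is then $(1,a+1,T-i)$, contrary to the choice of $u$. If
$\deg F\le3$, the blow-up is $(1,a,2a-i;\,t',T+1)$, where $t'-t$ is a linear
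combination of $x^T$, $x^{T-a}y$, $x^{T-2a}y^2$ and $yz$. It fails the test
with $(1,1,1)$. If $\deg F=4$, then $\Gamma$ is defined by
$g=x^{d(v')-T}t'+cz^2$ with $c\ne0$. This element of $\gr_{v'}$ is prime, since
$x$ is a non-zero-divisor modulo $g$ and the quotient becomes a domain on
inverting $x$. By degree, $\ini_{v'}\varphi$ is a constant times $g^N$, and
Lemma \ref{suslem} applies.
\end{proof}

\subsection{The case $v(\gm)\ge2$}\label{two}

Let $c=\mult_PD\le2$. We choose coordinates so that $\varphi$ is a Weierstrass
polynomial of degree $cN$ in $z$ over $B=\Bbbk[[x,y]]$. Its roots $z_i$ are
distinct, and we arrange that $\sum z_i=0$. Let $K$ be the fraction field of
$B$. We use the notation of Section 1 for valuations of $B$ as well.

Let $\nu$ be a valuation of $B$, extended to an algebraic closure of the
completion $\hat K$ of $K$. A disc $\Delta=\{\nu(z-z_0)\ge r\}$ of rational
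\emph{depth} $r$ defines the Gauss valuation $u_\Delta$ of $K(z)$, which gives
$z-z_0$ the weight $r$. Put
\[
A(\Delta)=d(\nu)+1+r-u_\Delta(D),\qquad\psi(\nu)=\min_\Delta A(\Delta).
\]
If $u_\Delta$ has value group $\frac1\beta\mZ$, then $\beta A(\Delta)$ is the
log discrepancy of $\beta u_\Delta$ with respect to $D$. This is clear when
$z_0\in K$ and $r\in\mZ$, and follows in general by a finite base change. The
\emph{mass} of a disc is the number of roots in it, divided by $N$. Along a
shrinking family of discs, the slope of $A$ with respect to the depth is $1$
minus the mass.

By Abhyankar's inequality, $v|_K=\beta\nu$ for a divisorial valuation $\nu$,
and the extension is residually transcendental. So $v=\beta u_{\Delta_v}$ for a
disc $\Delta_v$, with $A(\Delta_v)=1/\beta$. This implies $c>1$, as
$u_\Delta(D)\le cr$.

\begin{lem}\label{psi}
(i) There are an ideal $\mathfrak b\subset B$ and $\epsilon>0$ such that
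$\psi(\nu')=d(\nu')+1-\epsilon\nu'(\mathfrak b)$ for every valuation $\nu'$ of
$B$.

(ii) $\psi(\nu')\ge1/2$. If equality holds, then $c=2$, the minimum is attained
by the disc of some depth $\rho\in\frac12+\mZ$ about $0$, and
$\nu'(z_i)=\rho$ for all $i$.
\end{lem}

\begin{proof}
Since $1<c\le2$, there is a smallest disc $\Delta_0$ of mass greater than $1$.
Let $\rho$ be its depth.

(i) For each set $M$ of $(c-1)N$ disjoint ordered pairs of roots, put
$p_M=\prod_{(i,j)\in M}(z_i-z_j)$. For a disc $\Delta$ as above put
$r_i=\min\{\nu'(z_i-z_0),r\}$. Then $\nu'(z_i-z_j)\ge r_i+r_j-r$, and each of
the $(2-c)N$ unpaired roots has $0\ge r_i-r$. Summing,
\[
\nu'(p_M)\ge u_\Delta(\varphi)-Nr.
\]
Equality holds for $\Delta_0$ and a suitable $M$. Indeed, let $\Delta_0$
contain $N+n$ roots. Each maximal open subdisc contains at most $N$ of them, so
we can form $n$ pairs whose members lie in different subdiscs. We then pair
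each root outside $\Delta_0$ with one of the remaining $N-n$ roots inside. Thus
\[
\psi(\nu')=A(\Delta_0)=d(\nu')+1-\tfrac1N\min_M\nu'(p_M).
\]
The elementary symmetric functions $\sigma_l$ of the $p_M$ lie in $B$, and
$\min_M\nu'(p_M)=\min_l\nu'(\sigma_l)/l$. This proves (i).

(ii) The disc $\Delta_0$ is Galois invariant. The mean of its roots is a centre
in $\hat K$, so it has a centre in $K$. The discs of depths
$\lfloor\rho\rfloor$ and $\lfloor\rho\rfloor+1$ about any such centre have
$A\ge1$, because $(X,D)$ is canonical. With $\{\rho\}$ the fractional part,
this gives
\[
1\le\psi(\nu')+(c-1)\{\rho\},\qquad 1\le\psi(\nu')+1-\{\rho\}.
\]
Hence $\psi(\nu')\ge1/2$. In the case of equality, $c=2$ and $\{\rho\}=1/2$.
Equality in the first estimate says that $\Delta_0$ contains all roots, and so
contains $0$. Equality in the second, for the centre $0$, says that no root has
$\nu'(z_i)>\rho$.
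\end{proof}

Put $\delta=\beta(d(\nu)+1)-1$. Since $\psi(\nu)\le1/\beta$, we have
$\beta\le2$ and $\epsilon\beta\nu(\mathfrak b)\ge\delta$. So every $\nu'$
satisfies
\begin{equation}\label{half}
\psi_0(\nu'):=d(\nu')+1-\lambda(\nu',\beta\nu)\,\delta\ \ge\ \psi(\nu')\ \ge\ 1/2.
\end{equation}

\begin{lem}\label{plane}
In suitable coordinates of $B$, the valuation $\beta\nu$ is monomial with
weights
\[
(2,a)\ (a\ge2),\ (3,4),\ (3,5),\ (3,8),\ (4,6),\ (4,7),\ (5,8),\ (6,10),
\]
or it is one of
\[
\nu_7=(2,3;\,x^3+y^2,7),\quad\nu_8=(2,3;\,x^3+y^2,8),\quad
\nu_{16}=(3,5;\,x^5+y^3,16).
\]
Except for $(2,2l+1)$, $(3,5)$ and $\nu_7$, some $\nu'$ has
$\psi_0(\nu')=1/2$.
\end{lem}

\begin{proof}
Let $\beta\nu$ be monomial with weights $2\le n\le a$, and write $a=ln+r$ with
$0\le r<n$. For $\nu'=(1,l)$ and $(1,l+1)$, the inequality (\ref{half}) gives
\[
l(n-2)\le r\le n/2+1.
\]
The solutions are those listed. One of the two inequalities is an equality,
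except for $(2,2l+1)$ and $(3,5)$.

If $\nu$ is not monomial, choose coordinates with $\nu(x)+\nu(y)$ maximal. Then
$(\nu(x),\nu(y))=m(n,a)$ with $2\le n<a$ coprime. The centre of $\nu$ on the
blow-up $\nu_1=(n,a)$ is a point of the open torus orbit of the exceptional
curve. At this point the transform of $\mathfrak b^\epsilon$, restricted to the
curve, has order at most $\epsilon\nu_1(\mathfrak b)/na<(n+a)/na<1$. Inversion
of adjunction gives $\psi(\nu)>m\psi(\nu_1)\ge m/2$. Hence $m=\beta=1$. So
$\nu$ is reached from $\nu_1$ by blowing up points of a smooth branch
transversal to the curve. That is, $\nu=(n,a;\,t,na+k)$ with
$\ini t=x^a+y^n$. For $\nu'=(1,l)$ we have $\lambda=ln/(na+k)$, and
(\ref{half}) reads
\[
k(2l(n-1)-1)\le n(r-l(n-2)).
\]
The solutions are $(n,a,k)=(2,3,1)$, $(2,3,2)$ and $(3,5,1)$, with equality in
the last two. The curve $(t=0)$ is of type $A_2$ or $E_8$, so it has the stated
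normal form.
\end{proof}

We call $v$ \emph{split} if $\Delta_v$ contains an element of $B$. After a
translation of $z$ it is then the extension $\beta\nu\oplus b$ which gives $z$
a weight $b$, and $d(v)=\delta+b$.

\begin{lem}\label{split}
If $v$ is split, then it is one of the valuations $w$ in Proposition \ref{B}.
\end{lem}

\begin{proof}
From $v(D)\le2b$ we get $b\ge\delta$. Let $\lambda=\lambda(\nu',\beta\nu)$ and
$q=\lfloor\lambda b\rfloor$. The tests with $\nu'\oplus q$ and
$\nu'\oplus(q+1)$ give
\[
(1-\psi_0(\nu'))\,b/\delta\le\{\lambda b\}\le\psi_0(\nu'),
\]
the first inequality being automatic when $q=0$. If $\psi_0(\nu')=1/2$, then
$b=\delta$. The solutions in the other cases are as follows.
\[
\begin{array}[b]{c|c|c|c|c|l}
\nu&\delta&\nu'&\lambda&\psi_0&b\\ \hline
(2,2l+1)&2l+2&(1,l)&\frac{l}{2l+1}&\frac{l+1}{2l+1}&
2l+2;\ \ 5,8\ (l=1);\ \ 9\ (l=2)\\[2pt]
(3,5)&7&(1,1)&\frac15&\frac35&7,\ 8\\[2pt]
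\nu_7&5&(1,1)&\frac27&\frac47&5
\end{array}\qedhere
\]
\end{proof}

\begin{lem}\label{irrat}
Suppose that $\beta=2$, or that $\Delta_v$ contains no element of $K$. Then $v$
is split, or it is a suspension of a split valuation $w$ by a function with
initial form $z^2-h$, where $h\in\gr_\nu B$.
\end{lem}

\begin{proof}
If $\beta=2$, then $A(\Delta_v)=\psi(\nu)=1/2$. The disc $\Delta$ in Lemma
\ref{psi}(ii) defines a split crepant valuation $w$. If $v\ne w$, then the
minimality of $A(\Delta_v)$ shows that $\Delta_v$ lies in a maximal open
subdisc of $\Delta$ of mass $1$. This subdisc does not contain $0$, and
$\rho\notin\mZ$, so it has a different Galois conjugate.

Let $\beta=1$. Write a centre of $\Delta_v$ as a Puiseux series in a
uniformizer of $\hat K$, truncated below the depth of $\Delta_v$. Its exponents
and this depth are integers. Let $r$ be the first exponent whose coefficient is
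not in the residue field of $\nu$, and let $\Delta\supset\Delta_v$ be the disc
of depth $r$. Then $A(\Delta)\ge1=A(\Delta_v)$. So the maximal open subdisc of
$\Delta$ containing $\Delta_v$ has mass at least $1$, and it has a different
conjugate. Hence $c=2$, both have mass $1$, and $A(\Delta)=1$. The disc
$\Delta$ contains all roots and hence $0$. It defines a split crepant valuation
$w$.

In both cases the roots are divided equally between two conjugate subdiscs.
Since their sum is zero, $\ini_w\varphi=(z^2-h)^N$ with $z^2-h$ irreducible.
The coefficient of $z^{2N-2}$ shows that $h\in\gr_\nu B$. The centre of $v$ on
$Y_w$ is the curve $z^2=h$, and Lemma \ref{suslem} applies.
\end{proof}

\begin{lem}\label{bundle}
Suppose that $\beta=1$, that $\Delta_v$ has a centre in $K$ and depth $b$, and
that $v$ is not split. Then $\nu=(2,3)$, and the disc of depth $b-1$ containing
$\Delta_v$ defines a crepant valuation.
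\end{lem}

\begin{proof}
\emph{Step 1.} Since $0\notin\Delta_v$, some root lies outside $\Delta_v$.
Hence $\delta+b=v(D)<2b$, that is, $b>\delta$.

The surface $\tilde B=\Proj\bigoplus I_n(\nu)$ has quotient singularities, and
we regard it as a smooth orbifold. Let $C$ be its exceptional curve. Let $\sV$
be the sheaf of functions $h_0+h_1z$ such that $h_0,h_1$ are regular outside
$C$ and $v(h_0+h_1z)\ge0$. It is reflexive, hence locally free of rank $2$ on
the orbifold. The bundle $W=\mP(\sV)$ agrees with $\mP^1\times\Spec B$ outside
the closed fibre, and the divisor $E_W$ over $C$ has valuation $v$.

The pair $(\mP^1\times\Spec B,\ D+(2-c)(z=\infty))$ is canonical, with
$\mQ$-linearly trivial log canonical class. Since $v$ is crepant, the strict
transform $D_W$ of its boundary satisfies
\[
(W,D_W)\text{ is canonical},\qquad D_W\sim_\mQ-K_W.
\]
Let $\Sigma\subset E_W$ be the closure of the zero of the section $1$ of $\sV$
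in the generic fibre of $E_W\to C$. Roots outside $\Delta_v$ specialize to this
zero, so $\Sigma$ lies in the support of $D_W$.

Take an element of a local group of $\tilde B$ which acts with rational weights
$(\alpha_1,\alpha_2)$, $\alpha=\alpha_1+\alpha_2<1$, and preserves a branch of
$C$. The branch of $\Sigma$ above it passes through a fixed point of the fibre
$\mP^1$. Let $\kappa\in[0,1)$ be the weight on the fibre there. The blow-up
with weights $(\alpha_1,\alpha_2,\kappa)$ shows that $\kappa\ne0$, and the
other fixed point has weight $1-\kappa$. As $D_W$ passes through the first
point, the blow-ups at the two points give
\begin{equation}\label{age}
\alpha+\kappa>1,\qquad\alpha+1-\kappa\ge1.
\end{equation}
In particular $\alpha>1/2$.

For $\nu=(3,4)$, $(3,8)$, $(4,7)$, $(5,8)$ and $\nu_{16}$, the surface
$\tilde B$ has a cyclic point whose group contains, respectively,
\[
\tfrac14(1,1),\quad\tfrac14(1,1),\quad\tfrac14(1,1),\quad
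\tfrac18(1,3),\quad\tfrac1{16}(3,5).
\]
For $\nu_8$ it has the point $(x^3+y^2=s^2)/\frac18(2,3,-1)$, with smooth cover
$x=\xi_1\xi_2$, $s-y=\xi_1^3$, $s+y=\xi_2^3$. The local group contains
$\frac14(1,1)$, which preserves each branch of $C=(\xi_1^3+\xi_2^3=0)$. So all
these cases are excluded.

\emph{Step 2.} We are left with the three cases below. Let $o\in C$ be the
point of order $r$, let $s$ be a local equation of $C$, and let $\sigma$ be a
semi-invariant fibre coordinate at the point of $\Sigma$ over $o$. Its weight
is determined by (\ref{age}).
\[
\begin{array}{c|c|c|c|c}
\nu&\delta&r&\text{coordinates}&\text{weights}\times r\\ \hline
(2,2l+1)&2l+2&2l+1&(x,s,\sigma)&(1,l,l+1)\\
(3,5)&7&5&(x,s,\sigma)&(2,1,3)\\
\nu_7&5&7&(x,y,\sigma)&(3,1,4)
\end{array}
\]
In the last row $s=x^3+y^2$ has weight $2$. In each row the integral weights
add up to $r+1$. Hence
\begin{equation}\label{order}
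D_W\text{ has order at most $1$ for these integral weights.}
\end{equation}
We may choose $\sigma$ so that $\Sigma=(s=\sigma=0)$. This is clear when $C$ is
smooth. For $\nu_7$, the characters show that $\sigma|_\Sigma$ lies in
$\tau^5\Bbbk[[\tau^7]]\subset\Bbbk[[\tau^2,\tau^3]]$, where $\tau=y/x$. Thus
$\Sigma$ is a section over $C$.

We normalize degrees on $C$ by $\deg\sO_C(-C)=1$. The normalization of $C$ is
$\mP(n,a)$ for $\nu=(n,a)$, and $\mP(1,7)$ for $\nu_7$. Its Picard group is
generated by this degree $1$ bundle. The section $1$ generically spans a line
subbundle of $\sV|_C$, of degree $\pi$ say. If it vanished nowhere, we would
have an exact sequence
\[
0\to\sO_{\tilde B}\to\sV\to\sO_{\tilde B}(bC)\to0.
\]
This would split, because $H^1(\sO_{\tilde B}(-bC))=0$ by Kawamata-Viehweg
vanishing. Then $v(z+h_0)\ge b$ for some $h_0\in B$, and $v$ would be split. So
the section vanishes somewhere. It follows that $\pi\ge2$, and $\pi\ge3$ for
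$(3,5)$. For $\nu_7$ we use that a function vanishing at the cusp has order at
least $2$.

Since $\deg\sV|_C=-b$, the conormal bundle of $\Sigma$ in $E_W$ has degree
$e=b+2\pi$. So the conormal bundle $\mathcal N$ in $W$ fits into
\[
0\to\sO_C(1)\to\mathcal N\to\sO_C(e)\to0,\qquad\text{and}\quad
\deg D_W|_\Sigma=\delta-e.
\]
Here $\sO_C(e)$ denotes a line bundle of degree $e$. The character of $\sigma$
is $e$ times that of $s$. In the three rows this gives $e\equiv-1$, $3$, $2$
modulo $r$. Together with $e\ge\delta+1+2\pi$, we obtain these lower bounds.
\[
\begin{array}{c|ccccc}
\nu&(2,3)&(2,5)&(2,2l+1),\ l\ge3&(3,5)&\nu_7\\ \hline
e\ge&11&14&4l+1&18&16
\end{array}
\]
Let $\mu=\mult_\Sigma D_W$. For divisible $N'$, the leading term of $N'D_W$
along $\Sigma$ is a non-zero section of
$\mathrm{Sym}^{N'\mu}\mathcal N\otimes\sO(N'D_W)$. Hence $\mu e\ge e-\delta$.
On the other hand (\ref{order}) gives $\mu\le1/l$ for $(2,2l+1)$, and
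$\mu\le1/2$ for $\nu_7$. Only $(2,3)$ and $(3,5)$ survive, and for them
$e>2\delta+1$.

\emph{Step 3.} Now $C=\mP(n,a)$. Graded reflexive modules over $\Bbbk[x,y]$ are
free, so $\mathcal N=L_1\oplus L_2$, with degrees $e-\omega\ge1+\omega$. The
map $L_1\to\sO_C(e)$ is a non-zero form of degree $\omega$. The estimate above
improves to $\mu(e-\omega)\ge e-\delta$. As $\mu\le1$, we get
$\omega\le\delta$, with equality only if $\mu=1$.

Suppose that the form does not vanish at $o$. Then we may choose $\sigma$ to
generate $L_1$. Filter $\sO_W$ by giving the ideal of $\Sigma$ the weight $1$,
and the inverse image of $L_1$ in it the weight $2$. The graded piece of weight
$m$ is filtered by the bundles $L_2^{i}\otimes L_1^{j}$ with $i+2j=m$. By
(\ref{order}), $D_W$ has order at most $1$ for this filtration. Its leading
term gives
\[
\max\{1+\omega,\ (e-\omega)/2\}\ge e-\delta,
\]
contrary to $e>2\delta+1$.

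So the form vanishes at $o$, and the fibre of $L_1$ there is spanned by $s$.
Hence $e-\omega\equiv1$ modulo $r$. For $(3,5)$ this means $\omega=2$ or $7$,
and there is no form of such a degree. For $(2,3)$ it means
$\omega=4=\delta$. Thus $\mu=1$, and the blow-up of $\Sigma$ is crepant. It is
the valuation of the disc of depth $b-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{B}]
By Lemmas \ref{split} and \ref{irrat} we may assume that Lemma \ref{bundle}
applies. Repeating it, we reach a crepant split valuation $w=(2,3,b_0)$ such
that the valuation $v_1$ of the next smaller disc is crepant and not split. By
Lemma \ref{split}, $b_0\in\{4,5,8\}$. The centre of $v$ on $Y_w$ is an
irreducible curve $g=g_1z+g_0=0$, where $g_0,g_1$ are forms in $x,y$ and $g_1$
is not constant. By (\ref{curve}), $\deg g\le d(w)=b_0+4$.

If the inequality is strict, then $g_1$ is $x$ or $y$. After a change of
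coordinates, $v_1$ is $(2,3,4;\,xz+y^2,7)$ or $(2,3,5;\,yz+x^4,9)$. These fail
the tests with $(1,1,1)$ and $(1,1,2)$ respectively. So $\deg g=d(w)$ and
$g_1=x^2$. Then $g_0$ contains a power of $y$, so $b_0\ne4$. Lemma \ref{suslem}
completes the proof.
\end{proof}

\subsection{Admissible suspensions}\label{susp}

Let $v=(w;S,d)$, with $d=d(v)=d(w)+k$, be an admissible suspension arising in
Proposition \ref{A} or \ref{B}, and let $g=\ini_wS$. We show that $v$ is in (3)
or is one of Nos.\ 4--8. By Lemma \ref{bad}, $w$ is not in Table \ref{ten}.

Adding an element of $I_d(w)$ to $S$ does not change $v$. In particular we may
keep the singularity of $S$ isolated. Such a singularity is Du Val if its
quadratic part has rank at least $2$. If $S=z^2+h(x,y)$, it is Du Val unless
$\mult h\ge4$, or $h\in(y,x^2)^3$ after a linear change of $x,y$
(\cite[Section 4.2]{KM98}). Whenever $g$ is $z^2$ plus the initial form of a
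function of $x,y$, Weierstrass preparation and completion of the square give
$S=z^2+h(x,y)$ without changing $w$.

\medskip
\emph{Case 1. $w$ is not monomial.} Let $t$ be its fourth generator. For the
first valuation in (2), $g$ contains $z^2$ and $xt$, by the proof of
Proposition \ref{A}. The quadratic part of $S$ is a multiple of $z^2$, and its
cubic part modulo $z$ is a non-zero multiple of $y^2(x+c'y)$. So $S$ is of type
$D$.

For $(2,3,5;\,t,7)$ and $(3,5,8;\,t,16)$ we have $g=z^2+cyt+c'x^2y^2$ and
$g=z^2+ct+c'x^2y^2$ respectively. Since $g$ is prime, $c\ne0$. So $S$ is of
type $E_7$ or $E_8$. In the last case the generator $t$ of $v$ is redundant,
and $v$ is a suspension of $(3,5,8)$ by $S$. Thus $v$ is in (3).

\medskip
Now let $w$ be monomial, and assume that the quadratic part of $S$ has rank at
most $1$. If $w=(1,a,b)$ with $a<b$, then $g$ has no term $yz$. Being
irreducible, it can be brought to the form $x^az+y^j$, with $a\ge2$, $j\ge3$
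and $b=(j-1)a$. If $w=(1,a,a)$, then $a\ge2$ and $g$ can be brought to the form
$z^2+g_0(x,y)$. If $w=(2,3,5)$, then $g$ can be brought to the form $x^2z+y^3$.
This leaves three cases.

\medskip
\emph{Case 2. $w=(1,2,4)$ or $(2,3,5)$, and $g=x^2z+y^3$.} If $z^2$ occurs in
$S$, then $S$ is of type $E_6$, as the weights $(3,4,6)$ show. Otherwise
$\mult S=3$, and the test with $(1,1,1)$ gives $d\le2w(z)$. So we may add $z^2$
to $S$.

\medskip
\emph{Case 3. $w=(1,a,(j-1)a)$ and $g=x^az+y^j$, with $(a,j)\ne(2,3)$.} Put
$q=(j-1)(a-1)-1$ and $u=(1,a-1,q)$. We claim that
$u(S)\ge j(a-1)=d(u)+1$. This holds for $g$, and for the monomials of higher
$w$-weight which have degree at most $1$ in $z$. For the others it follows from
$2q\ge j(a-1)$. Hence the test with $u$ gives $dq/((j-1)a)\le d(u)$, that is,
$kq\le a$. The solutions are $k=1$ and $(a,j)=(2,4)$, $(3,3)$. These are Nos.\
4 and 5.

\medskip
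\emph{Case 4. $w=(n,a,n+a-1)$ with $n\le a$ and $a\ge2$, and $S=z^2+h(x,y)$.}
Assume that $v$ is not in (3). If $\mult h\ge4$, the test with $(1,1,2)$ gives
$d\le3a$, and we add $y^3$ to $S$. So we may assume that $\mult h=3$. Its cubic
part is a cube, which we may take to be $y^3$: use a linear change if $n=a$,
and the inequality $w(x^3)<d(w)$ if $n<a$. Thus $h\in(y,x^2)^3$.

Adding $x^5$ or $xy^2$ would make $S$ Du Val. Hence $d>5n$ and $d>n+2a$. The
test with $(1,2,3)$ now gives $d\le5a/2$. Since $d=2n+2a-2+k$, we get
\[
k\ge3-n,\qquad a\ge4n-4+2k.
\]
For $w$ in (1), this leaves $n=1$, $k\ge2$, $a\ge4$, and $n=2$, $a\ge6$. Put
$p=a-2$ in the first case and $p=\lceil a/2\rceil-1$ in the second, and let
$u=(1,p,p+1)$. Every monomial in $(y,x^2)^3$ of $w$-weight at least $d(w)$ has
$u$-weight at least $2p+2=d(u)+1$. So the test with $u$ gives
$dp/a\le2p+1$, that is,
\[
(2n-2+k)\,p\le a.
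\]
The solutions are $(n,a,k)=(1,4,2)$ and $(2,6,1)$.

In the first, $h$ is a combination of $x^4y$, $x^5y$, $x^8$, $x^9$ modulo
$I_{10}(w)$, and $x^4y$ occurs because $g$ is irreducible. A change of $y$
gives No.\ 6. In the second, $h$ is a non-zero combination of $x^4y$ and $x^7$
modulo $I_{15}(w)$. This gives Nos.\ 7 and 8. \qed

\subsection{Existence of the contractions}\label{exist}

For every listed $v$ the ring $\gr_v$ is a finitely generated domain. So $Y_v$
is normal, and its exceptional locus $E_v$ is prime and anti-ample. Since $X$
is factorial, $Y_v$ is $\mQ$-factorial. It remains to prove that $Y_v$ is
canonical.

If a Du Val equation $S$ satisfies $v(S)=d(v)$, then $(X,\wdiv S)$ is
canonical and $v$ is crepant, so $Y_v$ is canonical. In (3) such an $S$ is
given. In (2) we take $z^2+xt$ and $z^2+yt$ respectively. In (1) we take the
following.
\[
\begin{array}{l|l}
(1,a,b)&yz+x^{a+b}\\
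(2,a,a+1)&z^2+xy^2+x^{a+1}\\
(2,3,5),\ (3,4,6)&z^2+x^2z+y^3\\
(3,5,7),\ (4,6,9)&z^2+y^3+x^3y\\
(3,5,8),\ (4,7,10),\ (5,8,12),\ (6,10,15)&z^2+y^3+x^5
\end{array}
\]

The charts of Nos.\ 1--3 are
\begin{gather*}
\tfrac12(1,1,0),\ \tfrac13(1,1,1),\ \tfrac18(2,3,7);\qquad
\tfrac12(1,1,1),\ \tfrac15(2,4,4),\ \tfrac19(2,5,8);\\
\tfrac13(2,2,1),\ \tfrac18(2,3,7),\ \tfrac1{10}(3,8,9).
\end{gather*}
All of them are canonical by the Reid-Tai criterion (\cite[Section 4]{R87}).

For Nos.\ 4--10 write $v=(w;g,w(g)+k)$. Then $Y_v$ is the quotient by
$\mathbb G_m$ of the hypersurface $s^kt=g(x,y,z)$ with the $s$-axis removed.
Here $s$ has weight $-1$, and $x,y,z,t$ have their $v$-weights. Since $k\le2$,
the singular points of the hypersurface charts are of type $cA$, or of the form
$s^2t=x^4+z^2$ or $s^2t=x^3+y^2$. So they are cDV, and $Y_v$ is klt. It is thus
canonical wherever $K_{Y_v}=d(v)E_v$ is Cartier, and this holds where the order
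of the stabilizer divides $d(v)$. The other points are a point
$\frac12(1,1,1)$ in No.\ 7 and the following.
\[
\begin{array}{l|l|l}
\text{No.}&\text{equation }F=0&\text{action on }(x_1,x_2,x_3,x_4)\\ \hline
4,7,8&x_3x_4=x_1^2+x_2^m\quad(m=4,7)&\frac16(1,2,5,3)\\[2pt]
5&x_3x_4=x_1^3+x_2^3&\frac16(1,3,5,4)\\[2pt]
6&x_3^2x_4=x_1^4+x_2^2&\frac14(1,0,3,2)\\[2pt]
9&x_4^2=x_1x_3+x_2^2&\frac18(1,3,5,7)\\[2pt]
10&x_4^2=x_1^3+x_2^2&\frac18(2,3,6,7)
\end{array}
\]
These equations are Newton non-degenerate, so they are resolved by toric
morphisms. By adjunction it suffices to prove that
\[
\ell(u)=u_1+u_2+u_3+u_4-u(F)\ge1
\]
for every non-zero $u\ge0$ which is congruent modulo $\mZ^4$ to $j$ times the
vector of the action. The covers are cDV, so $\ell(u)>0$ by inversion of
adjunction. This settles every class in which $\ell(u)$ is an integer, in
particular $j=0$.

In the first two rows $\ell(u)\ge u_1+u_2$. If $0<u_1+u_2<1$, then
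$6(u_1,u_2)$ is $(1,2)$ or $(3,0)$ in the first row, and $(1,3)$, $(2,0)$ or
$(4,0)$ in the second. In each of these cases $u(F)\le u_1+u_2$ and
$u_3+u_4\ge1$.

In No.\ 6, $\ell(u)$ is an integer for even $j$, and lies in $\frac12+\mZ$ for
odd $j$. For $j=3$ we use $\ell(u)\ge u_1+u_4/2\ge1$. For $j=1$ we use
$\ell(u)\ge u_3/2+3u_4/4>1/2$.

In No.\ 9, $\ell(u)\ge\max\{u_1+u_3,u_2+u_4\}$, and $\sum u_i\ge2$ for
$j\ne0$.

In No.\ 10, $\ell(u)\ge u_1+u_3\ge1$ unless $j=0$ or $4$, and then $\ell(u)$ is
an integer.

Hence every listed $Y_v$ is canonical. With Lemma \ref{bad}, this completes the
proof of Theorem \ref{main}. \qed

\end{document}
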